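\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4}
\begin{document}

\title{Exact Spin-Boson Baths from Shaped Coulomb Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phonons of an ion crystal act as a bath for the internal state of a
laser-driven ion. We prove that shaping the static axial potential makes this
bath universal. With all Coulomb couplings included, $N$ ions realize any bath of
$N$ modes exactly, and a semi-infinite chain realizes any bath of finite
bandwidth. An exactly Ohmic chain exists whose spacings differ by less than a
factor $1.6$. We also determine how long quantum revivals can be postponed. For
bandwidth $\omega_c$, a suitable chain of $N$ ions reproduces the continuum spin
dynamics with exponentially small error until a time asymptotic to
$2\pi N/\omega_c$, at any coupling and for any driving. No bath of $N$ undamped
modes does so for longer.
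\end{abstract}

\maketitle

The behavior of a spin in a harmonic bath is decided by the spectral density
$J(\omega)$ \cite{Leggett}, so a simulator of the spin-boson model is only as
versatile as the set of spectral densities it can produce. Porras, Marquardt,
von Delft, and Cirac proposed to use the phonons of a Coulomb crystal
\cite{Porras}. They obtained approximate power laws $J\propto\omega^s$ with
$s=-1,0,1,2$, and predicted finite-size revivals within the non-interacting blip
approximation. Later work approximated structured baths by sums of Lorentzians
from damped or dephased modes \cite{Lemmer,Sun}, or used the modes of a chain as
a tunable reservoir \cite{Wang}. Mode structures have also been designed
numerically with optical tweezers \cite{Teoh,Arias}, where a solution for a given
target is not guaranteed \cite{Teoh}.

Every harmonic bath is equivalent to a fictitious chain with nearest-neighbor
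couplings \cite{Chin}. An ion crystal is not such a chain: all pairs of ions are
coupled, and the $N(N-1)/2$ couplings are fixed by $N-1$ distances. Kay treated
a similar obstacle to state transfer by an iterative scheme \cite{Kay}, but we
know of no theorem that says which baths a crystal can realize. A second question
is how long $N$ modes can imitate a continuum on $[0,\omega_c]$. The truncated
chain mapping, for which rigorous error bounds exist \cite{Woods}, works until
$t\simeq4N/\omega_c$, and has been argued to give the best approximation of the
bath correlations \cite{deVega}.

Here we answer both questions.
(i) Any $N$ distinct frequencies and $N$ couplings are realized exactly at the
end ion of an $N$-ion chain. No smaller chain has enough axial modes.
(ii) A semi-infinite chain realizes any bath of finite bandwidth, with bounded
forces and curvatures. For every real $s\in[-1,2]$, a range containing the four
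exponents of Ref.~\cite{Porras}, an exact power law is obtained with spacings
that differ by less than a factor $1.6$.
(iii) The time $2\pi N/\omega_c$ is a sharp threshold. Before it, a suitable
crystal is exponentially close to the continuum in every experiment on the spin.
After it, every $N$-mode bath shows a full revival under some echo sequence.

{\it Ion chain and laser couplings.---}We set $\hbar=k_B=1$ and consider
\begin{equation}
H=\frac{\epsilon}{2}\sigma_z+\frac{\Delta}{2}\sigma_x
+\sum_n\Big[\omega_na_n^\dagger a_n
+\frac{\sigma_z}{2}\lambda_n(a_n+a_n^\dagger)\Big],
\label{H}
\end{equation}
with $J(\omega)=\pi\sum_n\lambda_n^2\delta(\omega-\omega_n)$. Identical ions of
mass $m$ and charge $e$ sit at $x_1<\dots<x_N$ in an axial potential $V$, with
spacings $d_i=x_{i+1}-x_i$. Radial confinement keeps the chain straight. Force
balance requires
\begin{equation}
V'(x_i)=e^2\sum_{j\ne i}\frac{{\rm sgn}(i-j)}{(x_i-x_j)^2}.
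\label{force}
\end{equation}
The squared axial frequencies are the eigenvalues of the matrix
\begin{equation}
A_{i\ne j}=-\frac{\kappa}{|x_i-x_j|^3},\quad
A_{ii}=\frac{V''(x_i)}{m}-\sum_{j\ne i}A_{ij},
\label{A}
\end{equation}
where $\kappa=2e^2/m$. The equilibrium is stable if $A>0$.

We place the spin on ion 1, where mode $n$ has amplitude ${\cal M}_n$, and use
the two laser configurations of Ref.~\cite{Porras}. A standing wave exerting a
state-dependent force $F$, and a travelling wave of wavevector $k$ after a
polaron transformation, give Eq.~(\ref{H}) with
\begin{equation}
(\lambda_n^{\rm sw})^2=\frac{F^2{\cal M}_n^2}{2m\omega_n},\qquad
(\lambda_n^{\rm tw})^2=E_R\,\omega_n{\cal M}_n^2,
\label{lambda}
\end{equation}
where $E_R=k^2/2m$. As in that work, the vibrations are treated as harmonic and
the standing-wave potential is linearized. ``Exact'' refers to this model.

{\it Spectral density of a finite chain.---}The crystal enters
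Eq.~(\ref{lambda}) only through the probability measure
\begin{equation}
d\mu(\xi)=\sum_n{\cal M}_n^2\,\delta(\xi-\omega_n^2)\,d\xi ,
\end{equation}
which is the spectral measure of $A$ in the first basis vector ${\bf e}_1$. A
target $J$ prescribes $d\mu\propto\omega J\,d\omega$ for the standing wave and
$d\mu\propto J\,d\omega/\omega$ for the travelling wave. The normalization, which
we assume finite, fixes $F$ or $k$. Result (i) is therefore the following
statement.

{\it Theorem 1. Every probability measure with exactly $N$ atoms in $(0,\infty)$
is the measure $\mu$ of a stable $N$-ion chain in a polynomial potential of
degree at most $2N$.}

To prove it, we switch on the long-range couplings continuously and show that
solutions cannot escape. Topological degree has been used in this way for the
additive inverse eigenvalue problem \cite{Alexander}.

Take as unknowns $u_i=A_{ii}$ and $b_i=\kappa/d_i^3$, so that $(u,b)$ ranges over
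$X=\mathbb R^N\times(0,\infty)^{N-1}$. Let $A_0$ be the tridiagonal matrix with
diagonal $u_i$ and off-diagonal $-b_i$. For $z\in[0,1]$ put $A_z=A_0-zR(b)$,
where $R$ is symmetric, vanishes for $|i-j|\le1$, and has
\begin{equation}
R_{ij}=\Big(\sum_{l=i}^{j-1}b_l^{-1/3}\Big)^{-3},\qquad j\ge i+2 .
\end{equation}
Then $A_1$ has the Coulomb couplings (\ref{A}). We need three properties of $R$:
its entries are nonnegative, it extends continuously to $b_l\ge0$, and $b_l=0$
implies $R_{ij}=0$ for $i\le l<j$.

Let $\Phi_z:X\to\mathbb R^{2N-1}$ list the moments $m_r=(A_z^r)_{11}$ for
$r=1,\dots,2N-1$. Let ${\bf m}$ list the same moments of the target, and let
${\cal S}\subset[0,1]\times X$ be the solution set of $\Phi_z={\bf m}$. At a
solution, the spectral measure of $A_z$ equals the target. Indeed, their
difference has at most $2N$ atoms and vanishing moments of orders
$0,\dots,2N-1$, so it is zero by Vandermonde's determinant.

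The set ${\cal S}$ is compact. At a solution the $N$ atoms exhaust the spectrum
of $A_z$, so $|u_i|$ and $b_i$ are bounded by the largest atom. Suppose that a
limit of solutions had $b_l=0$. The limiting matrix would have the same moments,
hence the same spectral measure. But its first $l$ sites would be decoupled from
the rest, so this measure would have at most $l<N$ atoms, a contradiction.

At $z=0$ a solution exists: the Jacobi matrix of the orthonormal polynomials of
the target \cite{Gautschi}, conjugated by ${\rm diag}[(-1)^i]$. Expanding
$(A_0^r)_{11}$ in walks gives
\begin{equation}
\begin{split}
m_{2l-1}&=u_l\,(b_1\cdots b_{l-1})^2+\dots,\\
m_{2l}&=(b_1\cdots b_l)^2+\dots,
\end{split}
\end{equation}
where the omitted terms contain only variables that precede $u_l$, respectively
$b_l$, in the order $u_1,b_1,u_2,\dots,u_N$. Thus the solution is unique and its
Jacobian is triangular and nonsingular.

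Choose a bounded open set $U$, with closure in $X$, that contains the solutions
for all $z$. The Brouwer degree $\deg(\Phi_z,U,{\bf m})$ equals $\pm1$ at $z=0$
and is independent of $z$. Hence a solution exists at $z=1$. Its $b_i$ give the
positions. Equations (\ref{force}) and (\ref{A}) then prescribe $V'$ and $V''$ at
$N$ points, and Hermite interpolation gives a polynomial $V'$ of degree at most
$2N-1$. All eigenvalues of $A$ are positive, so the chain is stable. This proves
Theorem 1.

The proof also tells us how to find the crystal. By Sard's theorem, for almost
every target ${\cal S}$ is a compact one-dimensional manifold with boundary at
$z=0,1$. The arc that starts at the unique Jacobi solution must end at $z=1$, and
can be followed by continuation \cite{Chow}.

One may instead address the central ion, as in Ref.~\cite{Porras}, using $2N-1$
ions at $0,\pm x_2,\dots,\pm x_N$. Only mode vectors that are even under
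reflection couple to it. In that sector the off-diagonal entries of $A$ are
$-\sqrt2\kappa/x_j^3$ in the first row and column, and
$-\kappa/|x_i-x_j|^3-\kappa/(x_i+x_j)^3$ elsewhere. The corresponding $R$ has the
same three properties, so every $N$-mode bath is again realized.

{\it Thermodynamic limit.---}We now pass to continuous baths and show that the
chain neither collapses nor breaks apart. Define
$\ell=(4e^2/m\omega_c^2)^{1/3}$.

{\it Theorem 2. Let $\mu$ be a probability measure on $(0,\omega_c^2]$ with
infinite support. It is the spectral measure at the end of a semi-infinite chain
with $0\le A\le\omega_c^2$, $d_i\ge\ell$, and
\begin{equation}
|V'(x_i)|\le\frac{\zeta(2)e^2}{\ell^2},\qquad
-\zeta(3)\le\frac{V''(x_i)}{m\omega_c^2}\le1 .
\label{controls}
\end{equation}
Let $\rho$ be the density of the absolutely continuous part of $\mu$, and
$I=\omega_c^{-1}\int\!\sqrt\rho\,d\xi$. Every spacing satisfies
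\begin{equation}
\sum_{n\ge0}\Big(\frac{d_i}{\ell}+2n\Big)^{-3}\ge\frac{I^2}{\pi}.
\label{spacing}
\end{equation}
In particular, $d_i\le2\ell/I$ if $I>0$.}

The $N$-point Gauss rule of $\mu$ has positive weights, nodes in
$(0,\omega_c^2)$, and the same moments as $\mu$ up to order $2N-1$
\cite{Gautschi}. Let $A^{(N)}$ realize it by Theorem 1. From
$\|A^{(N)}-\omega_c^2/2\|\le\omega_c^2/2$ we get $b_i\le\omega_c^2/2$. This means
$d_i\ge\ell$, and so $|A^{(N)}_{ij}|\le\omega_c^2/(2|i-j|^3)$ for $i\ne j$.

Pad these matrices with zeros and take a subsequence along which every $u_i$ and
$b_i$ converges. The columns converge in norm by dominated convergence. As the
matrices are uniformly bounded, they and all their powers converge strongly. The
limit $A$ therefore has the moments of $\mu$, which determine a compactly
supported measure. No $b_l$ vanishes in the limit, since $\mu$ would then have
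finite support. Thus $A$ belongs to a chain with finite spacings $d_i\ge\ell$.
Equations (\ref{force}) and (\ref{A}) give (\ref{controls}), and a smooth $V$ is
obtained by patching between the ions.

To prove (\ref{spacing}) we use that a continuous spectrum forces wave packets to
escape through every bond. This is a quantitative form of the Simon--Spencer
decoupling argument \cite{SimonSpencer}, based on Rosenblum's estimate
\cite{Rosenblum}. Let $P$ project on the first $i$ ions and put $B=PA(1-P)$. Set
$h=\rho^{-1/2}$ where $\rho>0$, except on a Lebesgue null set that carries the
singular part of $\mu$, and $h=0$ otherwise. The spectral measure of
$\psi_t=e^{-iAt}h(A){\bf e}_1$ has density at most one. Plancherel's theorem then
gives, for every vector $\phi$,
\begin{equation}
\int_{-\infty}^\infty|\langle\phi,\psi_t\rangle|^2dt\le2\pi\|\phi\|^2 .
\label{planch}
\end{equation}
By the singular value decomposition and the Cauchy--Schwarz inequality,
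$\int|\langle\psi_t,C\psi_t\rangle|dt\le2\pi\|C\|_1$ for any operator $C$ of
finite trace norm $\|C\|_1$.

The function $p(t)=\|P\psi_t\|^2$ is integrable by (\ref{planch}), so it tends to
zero along sequences $t\to\pm\infty$. Since
$\dot p=i\langle\psi_t,[A,P]\psi_t\rangle$,
\begin{equation}
2p(0)\le\int|\dot p|\,dt\le2\pi\|[A,P]\|_1=4\pi\|B\|_1 .
\label{flux}
\end{equation}
Also $p(0)\ge\langle{\bf e}_1,\psi_0\rangle^2=\omega_c^2I^2$.

For an upper bound on $\|B\|_1$, measure distances $v,w$ to the left and right
from the middle of the bond. On each side the successive ions are at least
$d_i/2+n\ell$ away, $n=0,1,\dots$. The identity
$(v+w)^{-3}=\frac12\int_0^\infty q^2e^{-qv}e^{-qw}dq$ writes $B$ as an integral
of rank-one operators, whence
\begin{equation}
\|B\|_1\le\frac\kappa2\int_0^\infty\!\frac{q^2e^{-qd_i}\,dq}{1-e^{-2q\ell}}
=\sum_{n\ge0}\frac{\kappa}{(d_i+2n\ell)^3}.
\end{equation}
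Together with (\ref{flux}) and $\kappa=\omega_c^2\ell^3/2$, this gives
(\ref{spacing}). For $r=d_i/\ell\ge1$ the sum in (\ref{spacing}) is at most
$r^{-3}+1/(4r^2)\le5/(4r^2)$, so $r\le2/I$. This proves Theorem 2.

Keeping the upper left $N\times N$ block of $A$ gives finite chains that obey the
same bounds and whose measures converge weakly to $\mu$. They are stable: by the
Perron--Frobenius theorem their lowest eigenvalue decreases strictly with $N$,
and it is never negative.

{\it Exactly Ohmic chains.---}An infinite chain with equal spacings $d$ has the
dispersion $\omega^2=2\omega_d^2\sum_{j\ge1}(1-\cos qj)/j^3$, where
$\omega_d^2=\kappa/d^3$. Its sound velocity diverges as
$d\omega/dq\simeq\omega_d\sqrt{\ln(1/q)}$ \cite{Morigi}. Since $d\mu=dq/\pi$, a
travelling wave gives
\begin{equation}
J(\omega)\simeq\frac{E_R\,\omega}{\omega_d\sqrt{\ln(\omega_d/\omega)}}
\qquad(\omega\to0).
\label{uniform}
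\end{equation}
The Ohmic law of Ref.~\cite{Porras} results from dropping this logarithm. When it
is kept, the dissipation strength $\alpha=\lim_{\omega\to0}J/2\pi\omega$ is zero.

Shaping the chain removes this defect. For $J\propto\omega^s$ on $(0,\omega_c]$
we need $\rho=g\,\xi^{g-1}/\omega_c^{2g}$, with $g=1+s/2$ for the standing wave
and $g=s/2$ for the travelling wave. Theorem 2 applies whenever $g>0$, and
$I^2=4g/(1+g)^2$. For $1/2\le g\le2$ the right side of (\ref{spacing}) is at
least $8/(9\pi)>0.282$. At $d_i=1.6\,\ell$, convexity bounds the left side by
$1.6^{-3}+3.6^{-3}+\frac12\int_{4.6}^\infty r^{-3}dr<0.278$. Therefore
\begin{equation}
\ell\le d_i<1.6\,\ell\qquad\text{for all }i,
\label{window}
\end{equation}
for $-1\le s\le2$ with a standing wave and for $1\le s\le4$ with a travelling
wave. This completes result (ii).

Rigorous results on the phase transition now apply to an ion chain. Take
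$\epsilon=0$ and $\Delta\ne0$. Suppose that $J$ and $J/\omega$ are integrable and
that $\int Je^{-\omega t}d\omega\ge C/(1+t^2)$ for some $C>0$ and all $t>0$. Then
there is a finite, nonzero critical prefactor of $J$, below which $H$ has a
ground state in Fock space and above which it has none \cite{Betz} (see also
\cite{Spohn}). These hypotheses hold for our chains with $0<s\le1$. The lower
bound fails for (\ref{uniform}).

For the Ohmic travelling-wave chain, $J=2\pi\alpha\omega$, the sum rule
$\sum_n{\cal M}_n^2=1$ gives $\alpha=E_R/2\omega_c$. With the Be$^+$ value
$E_R=2\pi\times245$~kHz \cite{Porras}, $\alpha=1$ requires
$\omega_c\approx2\pi\times122$~kHz. Equation (\ref{window}) then puts all
spacings between about $47$ and $75~\mu$m. Ions in separately controlled wells
have been coupled at comparable distances \cite{Brown}.

{\it Before the revival time.---}Fix a temperature $T\ge0$ and a spectral
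density that is positive almost everywhere on $(0,\omega_c)$ and zero beyond.
Assume that $d\nu=J\,d\omega/\pi\omega$ has finite total mass $E$, as it does for
every $s>0$. The spin starts in an arbitrary state, uncorrelated with the thermal
bath, and $\epsilon(t)$ and $\Delta(t)$ are arbitrary piecewise continuous
functions. For a given $N$-mode bath, let $D(t)$ be the supremum of
$|\langle O\rangle_N-\langle O\rangle_J|$ over these states and drives, over spin
observables with $\|O\|\le1$, and over times up to $t$. Put
$t_N=2\pi N/\omega_c$.

{\it Theorem 3. For $0<\gamma<1$ there are constants $c,C>0$, depending only on
$J$, $T$, and $\gamma$, such that for every $N$:
(a) some $N$-ion chain has $D[(1-\gamma)t_N]\le Ce^{-cN}$;
(b) every bath of at most $N$ undamped modes has
$D[(1+\gamma)t_N]\ge1-Ce^{-cN}$.}

It suffices to treat large $N$. For part (a) we make the bath correlations exact
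on a grid of times. That quadratures for band-limited functions can gain a factor
$\pi/2$ over Gauss rules is known in numerical analysis \cite{bandlimited}. Here
we need a version with positive weights and exponential accuracy for arbitrary
$\nu$.

Set $\delta=\gamma/3$, $\tau=2\pi(1-\delta)/\omega_c$, and
$\theta=\tau(\omega-\omega_c/2)$, so that $|\theta|\le\pi(1-\delta)$. With
$v=\tan(\theta/2)$ and half-integer $|j|\le N-\frac12$,
\begin{equation}
\frac{e^{ij\theta}}{\cos^{2N-1}(\theta/2)}
=(1+iv)^{N-\frac12+j}(1-iv)^{N-\frac12-j}
\end{equation}
is a polynomial of degree $2N-1$ in $v$. Take the $N$-point Gauss rule in $v$ for
the measure $\cos^{2N-1}(\theta/2)\,d\nu$, and divide its weights by
$\cos^{2N-1}(\theta/2)$. The result is a positive measure $\nu_N$ with $N$ atoms
in $(0,\omega_c)$, which integrates all these $e^{ij\theta}$ exactly. By
Theorem 1 it is the bath of an $N$-ion chain. Exactness for $j=\pm\frac12$ and
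$\cos(\theta/2)\ge\delta$ bound its mass by $E/\delta$. So $\nu_N-\nu$ has total
variation at most $M=2E/\delta$.

The entire function $G(w)=\int e^{-i\theta w}d(\nu_N-\nu)$ obeys
$|G(w)|\le Me^{\pi(1-\delta)|{\rm Im}\,w|}$. It vanishes at every zero of
$\cos\pi w$ with $|{\rm Re}\,w|\le N$. For real $|w_0|\le(1-\delta)N$, apply the
maximum principle to
\begin{equation}
\frac{G(w)}{\cos\pi w}\,e^{-\pi(w-w_0)^2/2N}
\label{aux}
\end{equation}
on the rectangle $|{\rm Re}\,w|\le N$, $|{\rm Im}\,w|\le\delta N$. On its
boundary $|\cos\pi w|\ge e^{\pi|{\rm Im}\,w|}/3$ once $\delta N\ge1$. The modulus
of (\ref{aux}) there is thus at most
\[
3M\exp\Big[-\frac{\pi\delta}{2}|{\rm Im}\,w|
-\frac{\pi}{2N}({\rm Re}\,w-w_0)^2\Big].
\]
On each side, one of $|{\rm Im}\,w|$ and $|{\rm Re}\,w-w_0|$ is at least
$\delta N$. Hence $f(t)=\int e^{-i\omega t}d(\nu_N-\nu)$, whose modulus is
$|G(t/\tau)|$, satisfies
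\begin{equation}
|f(t)|\le3Me^{-\pi\delta^2N/2},\qquad|t|\le(1-\delta)^2t_N .
\label{f}
\end{equation}
We also have $|f^{(r)}|\le M\omega_c^r$ at all real times. Finite differences
with step $e^{-\pi\delta^2N/6}/\omega_c$ then show that $f'$ and $f''$ are
exponentially small for $|t|\le(1-2\delta)t_N$.

The spin feels the bath through the correlation function
$L(t)=\int\omega[\coth(\omega/2T)\cos\omega t-i\sin\omega t]\,d\nu$. Write
$\Lambda=L_N-L$. At $T=0$, $\Lambda=if'$. For $T>0$,
${\rm Im}\,\Lambda={\rm Re}\,f'$, and the partial fraction expansion of $\coth$
gives
\begin{equation}
{\rm Re}\,\Lambda(t)=2T\,{\rm Re}\Big[f(t)-\sum_{n\ge1}\int
\frac{e^{-\Omega_n|t'|}}{\Omega_n}f''(t-t')\,dt'\Big],
\end{equation}
with $\Omega_n=2\pi nT$. Split the integrals at $|t'|=\delta t_N$. For
$|t|\le(1-3\delta)t_N$, the inner parts contain only exponentially small values
of $f''$. The outer parts sum to at most
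$2M\omega_c^2e^{-\Omega_1\delta t_N}\sum_n\Omega_n^{-2}$. So $\Lambda$ is
exponentially small up to $(1-\gamma)t_N$.

Part (a) now follows from the bound of Refs.~\cite{Mascherpa,LiuLu},
\begin{equation}
D(t)\le\exp\Big[\frac{t^2}{2}\sup_{|t'|\le t}|\Lambda(t')|\Big]-1 .
\label{LL}
\end{equation}
The proof in Ref.~\cite{LiuLu} also covers a driven spin. In the interaction
picture, the Dyson series with Wick's theorem converges absolutely, because $L$
and $L_N$ are bounded. Expand it in $\Lambda$. At order $n$ the contractions with
$L$ resum to exact propagators with $2n$ insertions of $\sigma_z/2$, whose
expectation is at most $4^{-n}$ in modulus. The $n$ contractions with $\Lambda$,
integrated over a contour of length $2t$, give at most
$(2t^2\sup|\Lambda|)^n/n!$. Summing over $n\ge1$ yields (\ref{LL}).

Part (a) also holds for the travelling-wave preparation of Ref.~\cite{Porras},
with $\sigma_z=1$ and phonons that are thermal in the laboratory frame. In the
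polaron frame this amounts to an extra bias $-\int\cos\omega t\,d\nu$, whose
error is bounded by (\ref{f}).

{\it After the revival time.---}For part (b), set $\epsilon=0$, prepare
$\sigma_x=1$, and let $\Delta(t)$ consist of short $\pi$ pulses. In the limit of
instantaneous pulses the coupling is multiplied by a function $y(t)=\pm1$. The
model is then solvable, with $\langle\sigma_x\rangle=e^{-\Gamma}$ and
\begin{equation}
\Gamma=\frac1{2\pi}\int J(\omega)\coth\frac{\omega}{2T}\,
|\hat y(\omega)|^2d\omega ,
\label{Gamma}
\end{equation}
where $\hat y=\int y(t)e^{i\omega t}dt$. Rapid switching approximates the
transform of any step function with $|y|\le1$, uniformly on bounded frequency
intervals. Since $D$ is a supremum, we may use such functions.

Let $y$ take values $y_1,\dots,y_K$ on $K=\lfloor2(1+\gamma)N\rfloor$ consecutive
intervals of length $\pi/\omega_c$. The sequence ends by $(1+\gamma)t_N$. With
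$Y(\omega)=\sum_jy_je^{i\pi j\omega/\omega_c}$, we have on $(0,\omega_c]$
\begin{equation}
|\hat y|=\frac{2}{\omega}\sin\Big(\frac{\pi\omega}{2\omega_c}\Big)|Y|
\ge\frac{2|Y|}{\omega_c},
\end{equation}
and $\int_0^{\omega_c}|Y|^2d\omega=\omega_c\sum_jy_j^2$.

Choose $J_0>0$ so that $W=\{\omega\in(0,\omega_c):J<J_0\}$ has measure
$|W|\le\gamma\omega_c/8$. The nonnegative quadratic form
$\omega_c^{-1}\int_W|Y|^2d\omega$ on $\mathbb R^K$ has trace
$K|W|/\omega_c\le\gamma N/2$. At most $\gamma N$ of its eigenvalues exceed
$1/2$. Require $y$ to be orthogonal to their eigenvectors. Require also
$\hat y(\omega_n)=0$ for every mode of the finite bath. These are at most $2N$
real conditions, the same ones that close the phase-space loops in segmented ion
gates \cite{Zhu}.

The remaining subspace has dimension at least $K-2N-\gamma N\ge\gamma N-1$. Take
a vertex of its intersection with the cube $[-1,1]^K$. At least $\gamma N-1$
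coordinates of this vertex equal $\pm1$, and at least half of
$\int_0^{\omega_c}|Y|^2d\omega$ comes from outside $W$. For the continuum,
Eq.~(\ref{Gamma}) therefore gives
\begin{equation}
\Gamma\ge\frac{J_0}{\pi\omega_c}(\gamma N-1),
\end{equation}
while the finite bath has $\Gamma=0$ and returns the full coherence. This proves
Theorem 3.

The time $t_N$ coincides with the revival time estimated in Ref.~\cite{Porras}
for equally spaced modes, when the spacing is $\omega_c/N$. Theorem 3 shows that
an actual Coulomb chain reaches it with exponential accuracy, whatever the shape
and strength of $J$, and that no choice of frequencies exceeds it. It also favors
the end ion. The center of a symmetric $N$-ion chain couples to at most $(N+1)/2$
modes, which asymptotically halves the threshold.

{\it Outlook.---}The construction asks for control of the force and the curvature
at each ion, and three questions remain open. We have not shown that the crystal
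of Theorem 1 is unique, or bounded the cost of finding it. For the chains of
Theorem 3, the compactness argument of Theorem 2 gives (\ref{spacing}) for each
fixed bond as $N\to\infty$, but no uniform bound near the far end. Finally, the
softest modes will be the most sensitive to anharmonicity, heating, and errors in
$V$, and these effects require an analysis for a specific trap. Part (b) does not
restrict damped modes, which can represent long-time correlations much more
economically \cite{Huang}. It would be interesting to know which baths become
exactly accessible when some ions of a shaped chain are laser cooled.

\end{document}
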